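\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Om}{\Omega_{\G}}
\newcommand{\LA}{L_{\A^1}}
\newcommand{\LN}{L_{\rm nis}}
\newcommand{\LM}{L_{\rm mot}}
\newcommand{\Corr}{\operatorname{Corr}^{fr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
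\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cancellation for framed motives over a Noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cancellation Theorem of Ananyevskiy, Garkusha and Panin concerns framed motives over an infinite perfect field. We determine when it holds over an arbitrary Noetherian scheme $S$. The natural map of motivically local $S^1$-spectra
$$M_{fr}(X)(n)_f\to\underline{\Hom}(\G,M_{fr}(X)(n+1)_f)$$
is a schemewise stable equivalence for all smooth $S$-schemes $X$ if and only if $\dim S\leq n+1$. The base may be singular, of mixed characteristic and not excellent, and no prime is inverted.

Cancellation is deduced from a base change theorem for $\G$-loops. It gives fibrant replacements of suspension bispectra over $S$ in which only finitely many $\G$-loops occur.
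\end{abstract}

\maketitle

\section{Introduction}

Voevodsky~\cite{V2} introduced framed correspondences as a tool for computing in stable motivic homotopy theory. Garkusha and Panin~\cite{GP1} used them to attach to a smooth variety $X$ an explicit $S^1$-spectrum $M_{fr}(X)$, its framed motive, together with twists $M_{fr}(X)(n)$. Let $\G$ be the scheme $\G_m$ pointed at $1$ and put $\Om=\underline{\Hom}(\G,-)$. The twists form a bispectrum with structure maps
$$M_{fr}(X)(n)\to\Om M_{fr}(X)(n+1).$$
The Cancellation Theorem of Ananyevskiy, Garkusha and Panin~\cite[Theorem~A]{AGP} is the framed counterpart of Voevodsky's theorem~\cite{V1}. It says that over an infinite perfect field these maps are schemewise stable equivalences, and that they remain so after Nisnevich local fibrant replacement. The second assertion is the one needed to compute in $SH(k)$, and it underlies the recognition principle of~\cite{EHKSY}.

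The restrictions on the field have since been relaxed. Finite fields are treated in~\cite{DK,EHKSY}. Imperfect fields are treated in Druzhinin's preprint~\cite{Dr} and, after inverting the characteristic, by Garkusha~\cite{Ga}. Less is known over a base of positive dimension. Hoyois~\cite{Ho} proved that framed correspondences recover $SH(S)$ for every $S$ once $\G$ has been inverted. Druzhinin, Kolderup and \O stv\ae r~\cite{DKO} described fibrant replacements over one-dimensional bases by a formula which includes a $\G$-stabilization. They list the construction of $\Omega$-spectra from framed correspondences, and a recognition principle over a base, among the open problems of the subject. In the different setting of Berkovich motives, cancellation holds over every base~\cite[Theorem~7.1]{Sch}.

Let $S$ be a Noetherian scheme. The definition of $M_{fr}(X)(n)$ makes sense for $X\in Sm/S$. We write $M_{fr}(X)(n)_f$ for its motivic localization as an $S^1$-spectrum. Over a field this is the Nisnevich local replacement used in~\cite{AGP}. Our main result settles the cancellation problem for every such $S$ and every $n$.

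\begin{theorema}[Cancellation]
Let $S$ be a Noetherian scheme and $n\geq0$. The following conditions are equivalent:
\begin{enumerate}
\item for every $X\in Sm/S$ the natural map
$$M_{fr}(X)(n)_f\to\underline{\Hom}(\G,M_{fr}(X)(n+1)_f)$$
is a schemewise stable equivalence;
\item $\dim S\leq n+1$.
\end{enumerate}
\end{theorema}

Thus cancellation holds for all $n$ over $\Spec\Z$, and over a base of dimension $d\geq1$ it begins exactly at $n=d-1$. In particular, $\G$-stabilization always stops after finitely many steps. To state this, let $\cC(S)$ be the $\infty$-category of motivic $S^1$-spectra with framed transfers (see Section~\ref{s:prelim}), and let $\cC(S)(r)$ be its localizing subcategory generated by $r$-fold twists.

\begin{theoremb}
Let $S$ be a Noetherian scheme of finite dimension $d$ and put $r=\max(d-1,0)$.
\begin{enumerate}
\item For $X\in Sm/S$ the spectra $\Om^rM_{fr}(X)(r+n)_f$, $n\geq0$, are the terms of a motivically fibrant replacement of the bispectrum $\Sigma^\infty_{\G}\Sigma^\infty_{S^1}X_+$.
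\item Stabilization induces an equivalence $\cC(S)(r)\simeq SH^{\rm eff}(S)(r)$.
\end{enumerate}
\end{theoremb}

Equivalences in $\cC(S)$ can be tested on the residue fields of $S$. The difficulty in Theorem~A is that $\Om$ does not commute with restriction to a point. We show that it does so on sufficiently twisted objects.

\begin{theoremc}[Base change]
Let $S$ be a Noetherian local scheme and let $i$ be the inclusion of its closed point. For every $E\in\cC(S)$ and every $m\geq\dim S$ the canonical map
$$i^*\Om(E(m))\to\Om(i^*E(m))$$
is an equivalence.
\end{theoremc}

The proof of Theorem~C rests on a vanishing theorem for semi-local simplices over a local base (Theorem~\ref{t:vanishing}). Several ideas in it are borrowed. Semi-local simplices compute zero slices over a field, see Levine~\cite{Le}. Blowing up the faces of a simplex is the idea of Bloch's moving lemma~\cite{Bl}. The moving argument of Lemma~\ref{l:moving} is modelled on Suslin's equidimensionality theorem~\cite{Su} and on the use of high powers of a coordinate in~\cite{V1}. Henselization along a fibre is used systematically in~\cite{DKO}, and the separation of finite supports on a relative line occurs in~\cite{Dr}. The necessity of the bound is proved in Section~\ref{s:sharp} by means of negative $K$-theory. Imperfect residue fields cannot be avoided. So as not to depend on the preprint~\cite{Dr}, we prove the result needed from it in Appendix~\ref{s:app}.

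We use the following conventions.
\begin{itemize}
\item All schemes are Noetherian, and $Sm/S$ consists of smooth separated $S$-schemes of finite type. A scheme is \emph{essentially smooth} if it is a cofiltered limit of these along affine \'etale maps.
\item Presheaves take values in spectra unless stated otherwise. They are extended to essentially smooth schemes by filtered colimits. Limits and colimits are homotopy limits and colimits, and a \emph{class} in a spectrum is an element of one of its homotopy groups.
\item A local base has closed point $z$, maximal ideal $\mm$ and residue field $k$. The inclusions of $z$ and of its complement are $i$ and $j$. The special fibre of $X$ is $X_z$. For affine $X$, its henselization along $X_z$ is $X^h$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Let $\Corr_S$ be the $\infty$-category of smooth $S$-schemes and tangentially framed correspondences~\cite{EHKSY}. A morphism from $U$ to $X$ is a span $U\leftarrow Z\to X$, with $Z$ finite syntomic over $U$, together with a trivialization of the cotangent complex of $Z/U$ in $K(Z)$. A \emph{framed presheaf} is a presheaf on $\Corr_S$ which takes finite sums to products. We write $h(X)$ for the framed presheaf of connective spectra obtained from $\Corr_S(-,X)$ by group completion.

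Put $\LA F=|F(-\times\Delta^\bullet)|$. Nisnevich sheaves of spectra are closed under colimits of presheaves, so motivic localization is given by $\LM=\LA\LN$. Let $\cC(S)$ be the $\infty$-category of $\A^1$-invariant framed Nisnevich sheaves. It is generated by the objects $M(X)=\LM h(X)$. We put $E(n)=E\otimes\G^{\otimes n}$. The functor $\Om$ commutes with colimits, with direct images and with essentially smooth inverse images. We use the following known facts.

\begin{enumerate}
\item[(P1)] The functors $\LN$ and $\LA$ commute with forgetting transfers. The forgetful functor $\cC(S)\to SH^{S^1}(S)$ is conservative and commutes with colimits and with all inverse images (\cite[\S3.2]{EHKSY}, \cite[Lemma~16]{Ho}).
\item[(P2)] For a closed immersion $i$ with open complement $j$ there is a cofibre sequence $j_\sharp j^*E\to E\to i_*i^*E$ in $\cC(S)$. The functor $i_*$ is fully faithful and commutes with twists. If $\dim S<\infty$, the restrictions to the points of $S$ are jointly conservative~\cite[Theorem~10, Corollaries~13 and~14]{Ho}.
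\item[(P3)] Inverting $\G$ in $\cC(S)$ gives $SH(S)$~\cite[Theorem~18]{Ho}.
\item[(P4)] For $X\in Sm/S$ the forgetful maps from Voevodsky's framed correspondences $Fr(-,X)$ to normally framed ones, and from these to $\Corr_S(-,X)$, are motivic equivalences. After $\LA$ the second map is an equivalence on affine schemes. So is the first if $X$ is a finite sum of schemes \'etale over affine spaces. For quasi-projective $X$, normally framed correspondences are represented by a filtered colimit of smooth quasi-projective $S$-schemes~\cite[Corollaries~2.2.20, 2.3.25, 2.3.27 and Theorem~5.1.5]{EHKSY}.
\end{enumerate}

By (P1) and (P4), the spectrum $M_{fr}(X)(n)_f$ underlies $M(X)(n)$. The map of Theorem~A is the unit $E(n)\to\Om(E(n+1))$ for $E=M(X)$.

For a closed subset $W\subset X$ let $F_W(X)$ be the fibre of $F(X)\to F(X-W)$. Suppose that $F$ is a Nisnevich sheaf, and that $X'\to X$ is a cofiltered limit of \'etale maps which is an isomorphism over $W$. Then $F_W(X)\simeq F_W(X')$. We call this \emph{excision}.

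We also use \emph{Gabber's lemma}~\cite[Theorem~3.1.1]{CHK}. Let $X$ be a smooth irreducible affine variety of dimension $N\geq1$ over an infinite field, and let $W\subsetneq X$ be closed. After shrinking $X$ around any given finite set of points, there are an open $V\subset\A^{N-1}$ and an \'etale map $X\to V\times\A^1$ which sends $W$ isomorphically onto a closed subscheme, finite over $V$, whose preimage is $W$.

\begin{theorem}\label{t:field}
Let $k$ be a field and let $P$ be an $\A^1$-invariant framed presheaf over $k$.
\begin{enumerate}
\item The sheaf $\LN P$ is $\A^1$-invariant.
\item Suppose $\LM P=0$. Then $P(U)=0$ if $U=V\times T$, where $V\subset\A^1_k$ is open and $T$ is essentially smooth henselian local. If $k$ is infinite, the same holds for every semi-localization $U$ of an affine space.
\item The unit $E\to\Om(E(1))$ is an equivalence for every $E\in\cC(k)$.
\end{enumerate}
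\end{theorem}

\begin{proof}
(1). By the descent spectral sequence, this is the strict $\A^1$-invariance of the homotopy sheaves of $P$. See~\cite{GP2,DP} and~\cite[Theorem~3.4.11]{EHKSY} for perfect fields, and Appendix~\ref{s:app} for the others.

(2). By (1), $P$ vanishes on function fields $K$ of smooth varieties. On open subsets of $\A^1_K$ and on local schemes, restriction to the generic point is injective on $\pi_*P$ (\cite[Theorem~3.15]{GP2}, and~\cite{DK} or~\cite[Appendix~B]{EHKSY} for finite fields). Hence $P(V_K)=0$. Injectivity for the presheaf $P(V\times-)$ then gives $P(V\times T)=0$.

Let $U=\Spec A$ be a semi-localization of $\A^q$. A class in $P(U)$ is defined on an open set $\{u\neq0\}\supset U$ and vanishes on a nonempty open set $\{uw\neq0\}$. After a linear change of coordinates, $u$ and $w$ are monic in $x_q$. Replacing $x_q$ by a new variable $s$, we regard them as elements of $A[s]$. Now $s-x_q$ is a unit modulo $u$, and it lifts to a unit of the semi-local ring $A[s]/(uw)$. For large $N$ represent this lift by a monic polynomial $f_1$ of the same degree as
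$$f_0=(s-x_q)\bigl(1+(s-x_q)uws^N\bigr).$$
The zero locus of $(1-\lambda)f_0+\lambda f_1$, with the map $(x_1,\dots,x_{q-1},s)$, is a framed correspondence from $U\times\A^1$ to $\{u\neq0\}$. At $\lambda=1$ it factors through $\{uw\neq0\}$. At $\lambda=0$ it is the sum of the inclusion and a correspondence which factors through $\{uw\neq0\}$. So the class is zero on $U$.

(3). For perfect $k$ this is~\cite[Theorem~3.5.8]{EHKSY}. Let $k$ be infinite. It suffices to treat $E=M(X)$ with $X$ affine and \'etale over an affine space. Part~(1) of~\cite[Theorem~A]{AGP} is deduced there from the Linear Cancellation Theorem, which is proved in~\cite[Section~7]{AGP} over any infinite field. By (P4) it says that $\LA h(X)\to\Om\LA(h(X)(1))$ is an equivalence on affine schemes. It remains to know that $\LN\Om P\simeq\Om\LN P$. This follows from (1) and from (2) applied to the cofibre of $P\to\LN P$.
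\end{proof}

\begin{proposition}\label{p:hensel}
Let $S$ be local and let $F$ be a framed presheaf over $S$ with $i^*\LM F=0$. Let $U$ be an affine essentially smooth $S$-scheme such that $U_z$ is as in Theorem~\ref{t:field}(2). Then $|F((U\times\Delta^\bullet)^h)|=0$.
\end{proposition}

\begin{proof}
Without changing its values on affine schemes, we may assume that $F$ is built by colimits and shifts from presheaves $h(X)$ with $X$ affine. Let $i^\dagger$ be the inverse image functor on framed presheaves, so that $i^\dagger h(X)=h(X_z)$. Put $P=\LA i^\dagger F$. Then $\LM P=0$, and it suffices to show that the restriction map
$$|F((U\times\Delta^\bullet)^h)|\to P(U_z)$$
is an equivalence. We check this for every $F$ built as above, and so we may take $F=h(X)$.

The map is then the group completion of
\begin{equation}\label{e:restr}
|R((U\times\Delta^\bullet)^h)|\to|R(U_z\times\Delta^\bullet)|,
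\end{equation}
where $R=\Corr_S(-,X)$ is regarded as a presheaf of spaces on all affine $S$-schemes. As functors of $R$, both sides of~\eqref{e:restr} preserve colimits and finite products and take $\A^1$ to a contractible space. Hence they invert $R\to\LA R$. By (P4) and Jouanolou's device we may assume that $R$ is a smooth affine $S$-scheme.

In this case the map of simplicial sets in~\eqref{e:restr} is a trivial Kan fibration. Indeed, a lifting problem is a map to $R$ from the union of the boundary and the special fibre of $(U\times\Delta^q)^h$. The scheme $(U\times\Delta^q)^h$ is henselian along this union, and points of a smooth affine scheme lift along henselian pairs~\cite{El}.
\end{proof}

\section{Theorem A and Theorem B}\label{s:AB}

In this section we assume Theorem~C, whose proof occupies Sections~\ref{s:lemmas}--\ref{s:C}. For $E\in\cC(S)$ let $K_n(E)$ be the cofibre of $E(n)\to\Om(E(n+1))$. The functor $K_n$ is exact and preserves colimits. So condition~(1) of Theorem~A means that $K_n=0$ on $\cC(S)$. Since $K_{n+1}(E)=K_n(E(1))$, it implies the same condition for all larger $n$.

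\begin{proof}[Proof of Theorem~A, $(2)\Rightarrow(1)$]
Let $s$ be a point of $S$. The functor $K_n$ commutes with restriction to $\Spec\cO_{S,s}$. Theorem~C with $m=n+1$ gives $s^*K_n(E)\simeq K_n(s^*E)$, which is zero by Theorem~\ref{t:field}(3). Hence $K_n(E)=0$ by (P2).
\end{proof}

Let $\sigma\colon\cC(S)\to SH(S)$ be the stabilization functor given by (P3), and let $\omega$ be its right adjoint. The functor $\omega$ preserves colimits, and the usual formula for spectrification (see~\cite[\S2.3]{BE}) reads
\begin{equation}\label{e:spectr}
\omega\sigma E\simeq\colim_r\Om^r(E(r)).
\end{equation}

\begin{lemma}\label{l:ff}
If $K_n=0$ on $\cC(S)$, then $E\simeq\omega\sigma E$ for every $E\in\cC(S)(n)$, and $\sigma$ induces an equivalence $\cC(S)(n)\simeq SH^{\rm eff}(S)(n)$.
\end{lemma}

\begin{proof}
For an $n$-fold twist all transition maps in~\eqref{e:spectr} are equivalences, and the first assertion follows by taking colimits. Hence $\sigma$ is fully faithful on $\cC(S)(n)$. Its image is therefore the localizing subcategory generated by the objects $\sigma M(X)(n)$.
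\end{proof}

\begin{proof}[Proof of Theorem~B]
We have just proved that $K_r=0$, so Lemma~\ref{l:ff} gives~(2). The $n$th term of a fibrant replacement of the suspension bispectrum of $X$ is $\omega\sigma(M(X)(n))$. For this object the sequence~\eqref{e:spectr} is constant from its $r$th term on, which gives~(1).
\end{proof}

\section{Useful lemmas}\label{s:lemmas}

In this section and the next, the base is a local scheme $B$ with infinite residue field. A \emph{semi-local $B$-scheme} means an essentially smooth affine semi-local $B$-scheme whose closed points lie over $z$.

\begin{definition}
For an affine scheme $U$ let $\wh\Delta^q_U$ be the localization of $U\times\Delta^q$ at all functions which are invertible along the $q+1$ vertices. For a presheaf $F$ on smooth affine $B$-schemes put
$$\wh F(U)=|F(\wh\Delta^\bullet_U)|.$$
There is a natural map $F\to\wh F$. We denote its effect on classes by $c\mapsto\wh c$.
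\end{definition}

\begin{lemma}\label{l:rational}
\textup{(1)} The map $\wh F(U)\to\wh F(V)$ is an equivalence for $V=\A^N_U$ and for $V=\wh\Delta^p_U$. For $U=B$ it is an equivalence whenever $V$ is a semi-localization of $\A^N_B$ at points of the special fibre.

\textup{(2)} The maps $F\to\LA F$ and $F\to\wh F$ become equivalences after applying $F\mapsto\wh F$.
\end{lemma}

\begin{proof}
The two maps $\wh F(\wh\Delta^1_V)\rightrightarrows\wh F(V)$ are homotopic, because the maps $\Delta^q\to\Delta^q\times\Delta^1$ of the standard simplicial homotopy send vertices to vertices. Let $V\subset\A^N_U$ be an affine open subscheme with a section over $U$. The linear homotopy from the identity to this section maps $\wh\Delta^1_V$ into $V$. Hence $\wh F(U)\simeq\wh F(V)$. Every scheme in (1) is a cofiltered limit of such open subschemes. In the last case this uses that $k$ is infinite.

The first half of (2) follows from the case $V=\A^N_U$ by the same homotopy. Indeed, the simplicial homotopy above also shows that $F\mapsto\wh F$ inverts the $\A^1$-homotopy equivalences $F\to F(-\times\Delta^p)$. For the second half, consider the symmetric bisimplicial spectrum $F(\wh\Delta^p_{\wh\Delta^q_U})$. One of the two maps from $\wh F(U)$ to its realization is an equivalence by (1), hence so is the other.
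\end{proof}

For a scheme $V$ essentially smooth over $\Delta^q_B$ let $V_I$ be the preimage of the face spanned by $I\subset[q]$, and put
$$F\br V=\colim_{\emptyset\neq I\subset[q]}F(V_I).$$
Then $F\br{\wh\Delta^q_U}$ is the $q$-skeleton of $\wh F(U)$, see~\cite[Lemma~1.2.4.17]{Lu}. By Lemma~\ref{l:rational} we have maps
\begin{equation}\label{e:hat}
F\br{\wh\Delta^q_U}\to\wh F\br{\wh\Delta^q_U}\simeq\wh F(U),
\end{equation}
natural in $U$, whose colimit over $q$ is an equivalence. So every class in $\wh F(U)$ has the form $\wh c$ for a class $c$ in some $F\br{\wh\Delta^q_U}$, and we are free to increase $q$. The advantage of this description is that $\wh c$ can be computed after pulling $c$ back to other diagrams of schemes.

\begin{proposition}\label{p:birational}
Let $F$ be a Nisnevich sheaf on $Sm/B$ and let $U$ be a semi-local $B$-scheme with irreducible special fibre. Let $U_\xi$ be the local scheme of $U$ at the generic point $\xi$ of $U_z$. Then $\wh F(U)\to\wh F(U_\xi)$ is an equivalence.
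\end{proposition}

\begin{proof}
A class in the fibre of this map is defined on some smooth affine $B$-scheme with irreducible special fibre. Specializing the closed points of $U$, we may therefore assume that $U$ is the semi-localization of such a scheme at closed points of its special fibre. We may also assume that its relative dimension $N$ is positive.

Put $D=\wh\Delta^q_U$ and $D'=\wh\Delta^q_{U_\xi}$. By~\eqref{e:hat} it suffices to show that $\wh c=0$ for every class $c$ in the fibre of $F\br D\to F\br{D'}$. Such a class comes from $F_W\br D$ for a closed subscheme $W\subset D$ disjoint from $D'$. We enlarge $W$ so that it contains all closed points of $D$.

Apply Gabber's lemma to each closed fibre of $D\to\wh\Delta^q_B$ and lift the resulting functions to $D$. We get a map
$$(\psi,v)\colon D\to(\A^{N-1}\times\Delta^q_B)\times\A^1$$
over $\Delta^q_B$. It is essentially \'etale, it is injective on closed points and it preserves their residue fields. Moreover, $\psi|_W$ is quasi-finite at these points. Let $T$ be the semi-localization of $\A^{N-1}\times\Delta^q_B$ at their images. By Zariski's Main Theorem, $W$ is the semi-localization of a finite $T$-scheme $\overline W$ at some of its closed points.

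Choose a function $v'$ on $\overline W$ which agrees with $v$ to first order at the closed points of $W$. Since $k$ is infinite, we can choose its values at the other closed points of $\overline W$ so that $(\psi,v')$ separates them from the closed points of $W$. Extend $v'|_W$ to a function on $D$ which still agrees with $v$ to first order at the closed points. We obtain an essentially \'etale map $\varphi=(\psi,v')\colon D\to V$, where $V$ is the semi-localization of $\A^N\times\Delta^q_B$ at the images of the closed points.

By the choice of $v'$ we have $\overline W\times_{\A^1_T}V=W$. So $W\to V$ is finite, and it is a closed immersion by Nakayama's lemma. The subscheme $W$ is open and closed in $\varphi^{-1}\varphi(W)$ and contains all its closed points. Hence $\varphi^{-1}\varphi(W)=W$, and excision gives $F_W\br V\simeq F_W\br D$.

Let $V'$ be the semi-localization of $V$ at the images of the closed points of $D'$. It is disjoint from $\varphi(W)$, so $c$ comes from the fibre of $F\br V\to F\br{V'}$. All the schemes $V_I$ and $V'_I$ are semi-localizations of affine spaces. Thus $\wh F\br V\simeq\wh F\br{V'}$ by Lemma~\ref{l:rational}, and $\wh c=0$.
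\end{proof}

\section{Vanishing on semi-local simplices}\label{s:vanishing}

The bound on the dimension enters the proof of Theorem~C only through the following result.

\begin{theorem}\label{t:vanishing}
Let $m\geq\dim B$, let $Y\in Sm/B$ have empty special fibre, and put $F=M(Y)(m)[m]$. Then $\wh F(U)=0$ for every essentially smooth local $B$-scheme $U$ whose closed point lies over $z$.
\end{theorem}

We begin with some geometry. Put $P=(\PP^1_B)^m$ and let $B'$ be the local scheme of $P$ at the generic point of $P_z$. It carries a tautological point $a\in P(B')$. Its residue field $k(a)$ has transcendence degree $m$ over $k$. Fix $q$ and put $D=\wh\Delta^q_B$ and $D'=\wh\Delta^q_{B'}$.

We regard $\Delta^q$ as an open subscheme of the toric variety $\PP^q$, whose fan we call $\Sigma_0$. Then $D'$ is the semi-localization of $\PP^q_{B'}$ at the torus fixed points of the special fibre, and its faces are cut out by the orbit closures. For a smooth projective subdivision $\Sigma$ of $\Sigma_0$, let $X$ be the semi-localization of the toric $B'$-scheme of $\Sigma$ at the fixed points of its special fibre. It maps to $D'$. For a cone $\tau\in\Sigma$ let $X_\tau\subset X$ be the corresponding orbit closure. Let $\xi_\tau$ be the generic point of its special fibre and let $A_\tau$ be the local ring of $X_\tau$ at $\xi_\tau$. Note that $\Spec A_\tau$ is a localization of an affine space over $B$.

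For $V$ essentially smooth over $X$ put $V_\tau=V\times_XX_\tau$ and $F\br V=\colim_{\tau\in\Sigma}F(V_\tau)$. The map of posets $\Sigma\to\Sigma_0$ sends a cone to the smallest cone containing it. It is cofinal. Indeed, the cones whose image contains a given cone $\tau_0$ are those whose relative interiors lie in the open star of $\tau_0$, and the nerve of this poset is homotopy equivalent to the open star, which is contractible. So for $V$ \'etale over $D$ we obtain a pullback map
$$F\br V\to F\br{V\times_DX},$$
natural in $V$ and in the presheaf $F$.

\begin{lemma}\label{l:toric}
Let $m\geq\dim B$ and let $W_0\subset D'$ be a constructible subset. Suppose that, for each torus orbit $O$ of $\PP^q$ of relative dimension $s$, every point of $W_0$ in $O$ has transcendence degree at most $s$ over its image in $B$. Then $\Sigma$ can be chosen so that the closure $W\subset X$ of the preimage of $W_0$ meets each $\Spec A_\tau$ at most in its closed point.
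\end{lemma}

\begin{proof}
Fix a finite set of generators of $\mm$. Let $x$ be one of them, and let $O$ be an orbit with character lattice $L$ of rank $s$. Let $\mathcal V$ be the set of valuations $v$, centred at the closed point of $B'$, on the residue fields of those points of $W_0$ in $O$ at which $x\neq0$. This is a pro-constructible subset of the valuation spectrum of $O\times B'$. It is therefore compact in the constructible topology~\cite[\S2]{Hu}. We claim that every $v\in\mathcal V$ satisfies a condition of one of the following two kinds:
\begin{itemize}
\item[(a)] $v(\chi)=Nv(x)$, where $\chi\in L$ and $N\geq1$;
\item[(b)] $v(\chi_1)=\dots=v(\chi_l)=0$ and $v(\sum c_j\chi_j)>0$, where $l\geq1$, the $\chi_j\in L$ are distinct and the $c_j$ are units on $B'$.
\end{itemize}
Suppose not, and let $s_0$ be the rank of the kernel of $v|_L$. As (a) fails, $v$ has rational rank at least $s-s_0+1$. As (b) fails, its residue field has transcendence degree at least $s_0$ over $k(a)$, hence at least $s_0+m$ over $k$. By Abhyankar's inequality~\cite{Ab}, the sum of the rational rank and this transcendence degree is at most $\dim B+s$. So $s+m+1\leq\dim B+s$, a contradiction.

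Each single condition (a) or (b) is constructible, so finitely many of them cover $\mathcal V$. Letting $x$ and $O$ vary, we obtain finitely many characters. Choose a smooth projective subdivision $\Sigma$ such that none of them changes sign on a cone of $\Sigma$ (see~\cite[Theorems~6.1.18 and~11.1.9]{CLS}). Let $\tau\in\Sigma$ and let $\chi$ be one of these characters. Either $\chi\in\tau^\perp$, or one of $\chi^{\pm1}$ is regular along the orbit of $\tau$ and vanishes on that orbit.

Suppose that $W$ contains a non-closed point $\zeta$ of $\Spec A_\tau$. Some generator $x$ is nonzero at $\zeta$. By constructibility, $\zeta$ is a specialization of a point $\gamma$ lying over some $w\in W_0$. Choose a valuation ring of $k(\gamma)$ which is centred at $\xi_\tau$ and has a prime ideal over $\zeta$. Its restriction $v$ to $k(w)$ satisfies one of the chosen conditions. In case (a) we have $v(\chi)>0$, so $\chi$ vanishes at $\zeta$. This is impossible, since $\chi/x^N$ is a unit of the valuation ring. In case (b) the $\chi_j$ are distinct elements of $\tau^\perp$, so $\sum c_j\chi_j$ is nonzero at $\xi_\tau$. This is impossible as well.
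\end{proof}

An \'etale neighbourhood of the special fibre of $X$ is usually far from rational. The next lemma replaces it, over $W$, by a scheme with rational strata.

\begin{lemma}\label{l:dilatation}
Let $W\subset X$ be a closed subscheme which meets each $\Spec A_\tau$ at most in its closed point. Let $X_1\to X$ be an affine \'etale map which is an isomorphism over $X_z$. There is a semi-local $B$-scheme $\wt X$, essentially smooth over $X$, such that
\begin{enumerate}
\item the map $\wt X\times_XW\to X$ factors through $X_1$;
\item $\wh F(B)\simeq\wh F(\wt X_\tau)$ for every $\tau\in\Sigma$ and every Nisnevich sheaf $F$ on $Sm/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_1=\{g(y)=0\}\subset\A^s_X$, where $g$ is a column of $s$ polynomials whose Jacobian is invertible on $X_1$. After a translation, the special fibre of $X_1$ is given by $y=0$. Let $w$ be a column of $l$ generators of the ideal of $W$, and let $u$ be an $s\times l$ matrix of new variables. Define $\wt X$ as the semi-localization of
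$$\{g(y)=uw\}\subset\A^s\times\A^{sl}\times X$$
at the points $y=0$, $u=0$ over the closed points of $X$. It is essentially smooth over $X$ and satisfies~(1).

The equations $y=0$, $u=0$ define a section of $\wt X_\tau$ over the special fibre of $X_\tau$. This section contains all closed points of $\wt X_\tau$. So the special fibre of $\wt X_\tau$ is connected, and it is irreducible because it is regular. Let $V$ be the local scheme of $\wt X_\tau$ at the point of the section over $\xi_\tau$. Proposition~\ref{p:birational}, applied to $\wt X_\tau$ and to $V$, gives $\wh F(\wt X_\tau)\simeq\wh F(V)$.

The ideal $J\subset A_\tau$ generated by $w$ contains a power of $\mm$. Hence the solution $y=0$ of $g=0$ modulo $\mm$ lifts to a solution modulo $\mm J$. That is, $g(y_0)=u_0w$ for some $y_0$ and $u_0$ with entries in $\mm A_\tau$. Write $g(y)=g(y_0)+G(y)(y-y_0)$ with a polynomial matrix $G$. This matrix is invertible on $V$. Put $u'=G(y)^{-1}(u-u_0)$. On $V$ we have
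$$y=y_0+u'w,\qquad u=u_0+G(y)u'.$$
Conversely, these formulas give a solution of $g(y)=uw$ for every $u'$. So $u'$ identifies $V$ with a localization of $\A^{sl}_{A_\tau}$, and (2) follows from Lemma~\ref{l:rational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vanishing}]
By Proposition~\ref{p:birational} we may replace $U$ by $U_\xi$, which has the same dimension as $B$. Taking it as the new base, we may assume $U=B$.

\emph{Step 1: choice of a representative.} Since $F=(\PP^1,\infty)^{\otimes m}\otimes M(Y)$, there is a split epimorphism $\rho\colon M(P\times Y)\to F$. Put $F^0=\LN h(P\times Y)$, so that $\LA F^0=M(P\times Y)$. By Lemma~\ref{l:rational}(2) and~\eqref{e:hat}, it suffices to show that every class $c$ in $F^0\br D$ has zero image in $\wh F\br D\simeq\wh F(B)$.

We have $i^*\LM F^0=0$ because $Y_z=\emptyset$. Consider the presheaf $V\mapsto F^0(V^h)$. By Proposition~\ref{p:hensel}, its $\A^1$-localization vanishes on every $\wh\Delta^p_B$. Hence $|F^0((\wh\Delta^\bullet_B)^h)|=0$ by Lemma~\ref{l:rational}(2). After increasing $q$ we may therefore assume that $c$ dies in $F^0\br{D_1}$, where $D_1\to D$ is affine \'etale and is an isomorphism over $D_z$.

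\emph{Step 2: supports.} Let $\Gamma\subset D\times P$ be the image of a $(D\times P)$-scheme which is quasi-finite over $D$. For a $D$-scheme $V$, consider the correspondences $V\leftarrow Z\to P\times Y$ such that the image of $Z$ in $D\times P$ lies in $\Gamma$. They form a union of components of $\Corr_B(V,P\times Y)$ which is closed under sums and pullbacks. Group completion and sheafification give a Nisnevich sheaf $F^\Gamma$ on essentially smooth $B$-schemes over $D$. If $V$ is quasi-finite over $D$, then $F^0(V)$ is the filtered colimit of the $F^\Gamma(V)$. This applies to the faces of $D$ and of $D_1$. So for a suitable $\Gamma$ the class $c$ lifts to a class in $F^\Gamma\br D$ which dies in $F^\Gamma\br{D_1}$.

The scheme $D'$ is a localization of $D\times P$. Let $W_0\subset D'$ be the preimage of $\Gamma$. The residue field of a point of $\Gamma$ is finite over that of its image in $D$. Hence $W_0$ satisfies the hypothesis of Lemma~\ref{l:toric}.

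On essentially smooth $B'$-schemes over $D'$ define $F^{\Gamma,a}$ like $F^\Gamma$, using only those correspondences for which $Z\to P_{B'}$ avoids the section $a$. Let $Q$ be the cofibre of $F^{\Gamma,a}\to F^\Gamma$. If the image of $V$ in $D'$ misses $W_0$, the additional condition is automatic, and so $Q(V)=0$. Over $B'$ the maps $(\PP^1,\infty)\to\PP^1/(\PP^1-a_j)$ are motivic equivalences. So $\rho$ is identified with the quotient map
$$M(P\times Y)\to M(P\times Y)/M((P-a)\times Y).$$
It follows that $F^\Gamma\to F$ factors through $Q$.

\emph{Step 3: killing the class.} Choose $\Sigma$ and $W\subset X$ as in Lemma~\ref{l:toric}. Put $X_1=D_1\times_DX$ and choose $\wt X$ as in Lemma~\ref{l:dilatation}. The class $c$ gives a class in $Q\br X$ which dies in $Q\br{X_1}$. By Lemma~\ref{l:dilatation}(1) there is an open subscheme $\wt X_1\subset\wt X\times_XX_1$ such that $\wt X_1\to\wt X$ is an isomorphism over $W$. The sheaf $Q$ vanishes away from $W$, so $Q\br{\wt X}\simeq Q\br{\wt X_1}$ by excision. Hence $c$ dies in $Q\br{\wt X}$, and therefore in $\wh F\br{\wt X}$. The poset $\Sigma$ has a least element, so Lemma~\ref{l:dilatation}(2) shows that $\wh F(B)\simeq\wh F\br D\to\wh F\br{\wt X}$ is an equivalence. Thus $c$ has zero image in $\wh F\br D$.
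\end{proof}

\section{Theorem C}\label{s:C}

Let $S$ be local and $m\geq\dim S$. Theorem~C holds for $E=i_*E'$, because $i_*$ is fully faithful and commutes with twists and with $\Om$. The objects $j_\sharp E'$ are generated by the $M(Y)$ with $Y_z=\emptyset$. So, by (P2), we fix such a $Y$, put $F=M(Y)(m)[m]$, and have to prove that $i^*\Om F=0$.

Call a presheaf $N$ on smooth affine $S$-schemes \emph{negligible} if $i^*\LM N=0$ in $SH^{S^1}(k)$. Negligible presheaves are closed under fibres and cofibres, and $N$ is negligible if and only if $\LA N$ is. If the Nisnevich stalks of $N$ vanish at all points over $z$, then $\LN N$ is in the image of $j_\sharp$, and $N$ is negligible. A shift of $\Om F$ is a summand of $F(\PP^1\times-)$. By (P1) it suffices to show that the latter presheaf is negligible.

Let $V_1=\PP^1-\{\infty\}$, $V_2=\PP^1-\{0\}$ and $V_{12}=V_1\cap V_2$. For an affine essentially smooth $S$-scheme $T$ put
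$$X_\emptyset(T)=\PP^1\times T,\qquad X_\alpha(T)=(V_\alpha\times T)^h\quad(\alpha=1,2,12).$$
These four schemes form a commutative square, functorial in $T$.

\begin{definition}
Let $X$ be a scheme whose special fibre is open in $\PP^1\times T_z$, or is a localization of such an open subscheme, and contains the generic points of all fibres of $\PP^1\times T_z\to T_z$. A closed subset $W\subset X$ is \emph{small} if it contains none of these generic points. Equivalently, the closure of $W_z$ in $\PP^1\times T_z$ is finite over $T_z$. Taking colimits over small $W$, we get a cofibre sequence
$$F^{\rm sm}(X)=\colim F_W(X)\longrightarrow F(X)\longrightarrow F^\circ(X)=\colim F(X-W).$$
For $X\times\A^N$, smallness is understood relative to $T_z\times\A^N$.
\end{definition}

Smallness is preserved by base change in $T$, and it descends along cofiltered limits of schemes $T$. So the three terms above, evaluated on $X_\alpha(T)$, are presheaves in $T$, and their stalks are given by the same formulas.

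\begin{lemma}\label{l:moving}
Let $T$ be henselian local with closed point $y$ over $z$, and let $X$ be one of the schemes $X_\alpha(T)$. Then $|F^\circ(X\times\Delta^\bullet)|=0$.
\end{lemma}

\begin{proof}
Let $U$ be the local scheme of $X$ at the generic point of $\PP^1_y$. Every closed subset of $X$ missing this point is small, so we may replace $X$ by $U$. Let $t$ be the coordinate on $\PP^1$ and write $T_z=\Spec A$. The ring of $U_z$ is obtained from $A[t]$ by inverting all primitive polynomials, that is, those having a unit coefficient. Let $B$ be the local scheme of $\PP^1_S$ at the generic point of its special fibre. Then $\dim B=\dim S$, the residue field of $B$ is infinite, and $U$ is essentially smooth over $B$. So $\wh F(U)=0$ by Theorem~\ref{t:vanishing}.

A class in $|F^\circ(U\times\Delta^\bullet)|$ comes from a class $c$ in $F\br{U\times\Delta^q-W_0}$ with $W_0$ small. Since $\wh F(U)=0$, we may assume, after increasing $q$, that $c$ dies in $F\br{U\times\Delta^q-W_1}$ for a closed subset $W_1\supset W_0$ which misses the vertices. The special fibre of $W_1$ lies in the zero locus of a form
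$$f=\sum_{|\nu|=e}f_\nu(t)\lambda^\nu,\qquad f_\nu\in A[t],\quad e\geq1,$$
in the barycentric coordinates $\lambda_0,\dots,\lambda_q$, such that the coefficient of each $\lambda_j^e$ is primitive. Choose $r>\deg f_\nu$ for all $\nu$. Put $N_j=r(e+1)^j$ and $c_j=1-s+st^{N_j}$, where $s$ is the coordinate on $\A^1$. Define a map over $U$ from an open subscheme of $U\times\A^1\times\Delta^q$ to $U\times\Delta^q$ by
$$\varphi(s,\lambda)=\frac{(c_0\lambda_0,\dots,c_q\lambda_q)}{c_0\lambda_0+\dots+c_q\lambda_q}.$$
It preserves the faces and is the identity for $s=0$.

Consider a point of $T_z\times\A^1\times\Delta^q$ with residue field $L$ at which $s\neq0$. In $L[t]$ we have $\deg c_j=N_j$. Hence the nonzero terms of
$$f(c_0\lambda_0,\dots,c_q\lambda_q)=\sum f_\nu(t)\lambda^\nu c^\nu$$
have pairwise distinct degrees. There is a nonzero term, because some $\lambda_j$ is nonzero. So this polynomial is nonzero, and for the same reason $\sum c_j\lambda_j\neq0$. Thus $\varphi$ is defined at the generic point of the line over our point, and maps it outside $W_1$.

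It follows that the complement of $\varphi^{-1}(U\times\Delta^q-W_0)$ is small. So $\varphi^*c$ defines a class in $|F^\circ(U\times\A^1\times\Delta^\bullet)|$. Its restriction to $s=0$ is the given class. Its restriction to $s=1$ is zero, since for $s=1$ the complement of $\varphi^{-1}(U\times\Delta^q-W_1)$ is small as well. The two restrictions agree by the standard simplicial homotopy.
\end{proof}

\begin{lemma}\label{l:small}
Let $T$ be henselian local with closed point $y$ over $z$. Then the square formed by the spectra $F^{\rm sm}(X_\alpha(T))$ is cartesian.
\end{lemma}

\begin{proof}
Every small $W\subset X_\alpha(T)$ is affine and henselian along $W_z$. For $\alpha=\emptyset$ this holds because $W$ is finite over $T$. The closure of $W_z$ in $\PP^1\times T_z$ is a finite sum of local schemes, and $W$ decomposes accordingly. Our square is therefore a direct sum of squares indexed by the closed points $x\in\PP^1_y$. The summand for $x$ involves those $W$ for which $W_z$ lies in a closed subscheme $Z\subset\PP^1\times T_z$ that is finite over $T_z$ and local with closed point $x$. Call such $W$ \emph{admissible}.

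By symmetry we may assume that $x$ lies in $V_1$. Then so does every $Z$ as above. Let $X'\to X$ be either $X_1(T)\to X_\emptyset(T)$ or $X_{12}(T)\to X_2(T)$. It suffices to show that this map induces an equivalence on the summands for $x$. It is a limit of \'etale maps $X''\to X$ with $X''$ affine and $X''_z=X'_z$. The scheme $X'_z$ is open in $X_z$ and contains $Z\cap X_z$.

If $W\subset X$ is admissible, then $W\times_XX'$ is the henselization of $W$ along $W_z$, which is $W$. So $F_W(X)\simeq F_W(X')$ by excision. It remains to show that every admissible $W'\subset X'$ lies in the preimage of an admissible subset of $X$.

The subset $W'$ is the preimage of a closed subscheme $W''$ of some $X''$. By Zariski's Main Theorem, $W''$ is open in a finite $X$-scheme $\overline W$. Since $W''_z$ is a closed subscheme of $X_z$, it is open and closed in $\overline W_z$. The scheme $\overline W$ is either proper over $T$, or affine and henselian along its special fibre. So $W''_z$ is the special fibre of an open and closed subscheme $W^*\subset\overline W$. Every nonempty closed subset of $\overline W$ or of $W'$ meets the special fibre. Hence $W^*\subset W''$, and $W'$ maps into $W^*$. The image of $W^*$ in $X$ is the required admissible subset.
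\end{proof}

\begin{proof}[Proof of Theorem~C]
We first show that $N(T)=F^\circ(X_\alpha(T))$ is negligible for each of the four indices $\alpha$. The maps $X_\alpha(T\times\Delta^q)\to X_\alpha(T)\times\Delta^q$ give a factorization
$$N(T)\to|F^\circ(X_\alpha(T)\times\Delta^\bullet)|\to\LA N(T).$$
The middle presheaf is negligible by Lemma~\ref{l:moving}, and the composite is a motivic equivalence. So $N$ is negligible.

By Lemma~\ref{l:small} the total fibre of the square $F^{\rm sm}(X_\alpha(-))$ is negligible. Hence so is the total fibre of the square $F(X_\alpha(-))$. For $\alpha\neq\emptyset$ the $\A^1$-localization of $F(X_\alpha(-))$ is the presheaf
$$T\mapsto|F((V_\alpha\times T\times\Delta^\bullet)^h)|.$$
Its stalks over $z$ vanish by Proposition~\ref{p:hensel}, because $i^*F=0$. So three corners of the square are negligible, and therefore so is the fourth, which is $F(\PP^1\times-)$.
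\end{proof}

\section{Sharpness of the bound}\label{s:sharp}

We now prove the implication $(1)\Rightarrow(2)$ of Theorem~A. We construct a class of weight $n$ in the negative $K$-theory of the special fibre of a regular scheme. Cancellation would force it to come from the $K$-theory of regular schemes, which has no negative part.

Put $d=n+2$ and let $k$ be a separably closed field of characteristic $p$. Let $\Lambda=\Q$ if $p=0$. Otherwise let $\Lambda$ be the strict henselization of $\Z_{(p)}$, with a local homomorphism to $k$. We write $\TT=\mathbf 1(1)[1]$ for the Tate sphere in $SH$. The Bott element gives a map $\TT^n\to KGL$, and $KGL$ represents homotopy $K$-theory $KH$. For the six operations in $SH$ we refer to~\cite{CD}.

\begin{lemma}\label{l:example}
There is a projective morphism $f\colon\cX\to\A^d_\Lambda$, finite away from the zero section, with the following properties.
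\begin{enumerate}
\item Let $S_0$ be a regular local $\Lambda$-scheme with residue field $k$, mapped to $\A^d_\Lambda$ by a regular system of parameters. Then $\cX\times_{\A^d_\Lambda}S_0$ is regular.
\item For the function field $K$ of some smooth $k$-variety, let $\cX_K$ be the fibre of $f$ over $0\in\A^d(K)$. There is a class in $\pi_{-1}\Gamma(\cX_K,\TT^n)$ whose image $\alpha\in KH_{-1}(\cX_K)_\Q$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=d$ if $p=0$ and $e=p^d-1$ otherwise. The form $h=x_1^e+\dots+x_d^e$ defines a smooth hypersurface $H\subset\PP^{d-1}_k$ of dimension $n$. By Bertini's theorem there is a form $g$ of degree $2e+1$ over $\Lambda$ which cuts out a smooth divisor $D\subset H$, empty if $n=0$.

On the blow-up of $\A^d_\Lambda$ along the zero section, let $\varpi\in\Gamma(\cO(-1))$ be the equation of the exceptional divisor. Consider the $\PP^1$-bundle over the blow-up with homogeneous coordinates $a,b$, where $a/b$ takes values in $\cO(e+1)$. Define $\cX$ in it by
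$$\varpi a^2=hab+gb^2.$$
Clearly $f$ is finite where $\varpi\neq0$. The fibre $\cX_k$ is the union of $E_1=\{b=0\}\cong\PP^{d-1}_k$ and $E_2=\{ha+gb=0\}$. The latter is the blow-up of $\PP^{d-1}_k$ along $D$, and $E_1\cap E_2=H$.

For (1) it suffices to check regularity along the special fibre. The ambient $\PP^1$-bundle is regular. Outside $H$ the special fibre is regular and of codimension two in it, so the defining equation is a regular parameter. At a point of $H$, in the chart $a=1$, the equation is congruent to the regular parameter $\varpi$ modulo the square of the maximal ideal.

For (2) let $\eta$ be a generic point of $H$, put $K=k(\eta)$, and regard $\eta$ as a rational point of $H_K$. The collapse map $H_{K+}\to H_K/(H_K-\eta)\simeq\TT^n$ lifts the class $[\eta]\in K_0(H_K)$. Take its boundary for the closed covering of $\cX_K$ by $E_{1,K}$ and $E_{2,K}$. Its image $\alpha$ is the boundary of $[\eta]$ in the exact sequence
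$$K_0(E_{1,K})_\Q\oplus K_0(E_{2,K})_\Q\to K_0(H_K)_\Q\to KH_{-1}(\cX_K)_\Q.$$
If $n=0$, the image of the first map is the diagonal of $\Q^e$, so $\alpha\neq0$.

Let $n\geq1$ and suppose that $\alpha=0$. Both $E_1$ and $E_2$ contain the open subscheme $V=\PP^{d-1}_k-(D\cup\{x_1=0\})$, and $K_0(V_K)=\Z$. Since $[\eta]$ has rank zero, it vanishes in $K_0((H\cap V)_K)_\Q$, and hence in $CH_0((H\cap V)_K)_\Q$. So the diagonal of $H$ is rationally equivalent to a sum of $\Q$-cycles supported on $D_1\times H$ and on $H\times D_2$, for some divisors $D_1$ and $D_2$.

We now argue as Bloch and Srinivas~\cite{BS} and Esnault~\cite{Es}. Over $\overline k$, choose smooth projective alterations $D_j'\to D_j$. Letting the diagonal act on cohomology, we see that $H^n(H)$ is the sum of the images of $H^n(D_1')\cong H^{n-2}(D_1')(-1)$ and of $H^{n-2}(D_2')(-1)$. If $p=0$, this contradicts $H^0(H,\Omega^n)\neq0$ by Hodge theory.

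If $p>0$, put $q=p^d$ and choose a basis $c_1,\dots,c_d$ of $\mathbb F_q$ over $\mathbb F_p$. The equation $\sum c_jx_j^{q-1}=0$ defines a model of $H$ over $\mathbb F_q$ with no rational point. Specialize the decomposition of the diagonal to a finite field. It shows that the eigenvalues of Frobenius on $H^n(H,\Q_\ell)$ are divisible by $q$ as algebraic integers. The same holds in all other positive degrees, because $H$ is a smooth hypersurface. By the trace formula the number of rational points is congruent to $1$ modulo $q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A, $(1)\Rightarrow(2)$]
Suppose that $K_n=0$ on $\cC(S)$ and that $\dim S\geq d=n+2$. The condition $K_n=0$ passes to separated \'etale $S$-schemes $S'$, because every $X\in Sm/S'$ is open and closed in $X\times_SS'$. It then passes to cofiltered limits of such schemes with affine transition maps. It also passes to closed subschemes, because $K_n$ commutes with $i_*$. So we may assume that $S$ is strictly henselian, local and integral of dimension $d$. Then $S$ is a $\Lambda$-scheme.

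Map $S$ to $\A^d_\Lambda$ by a system of parameters $x_1,\dots,x_d$, taking $x_1=p$ if $S$ has mixed characteristic. Let $S_1$ be an integral component of dimension $d$ of the completion of $S$. By Cohen's structure theorem there is a finite surjective $\Lambda$-morphism $\pi\colon S_1\to S_0$, where $S_0$ is complete regular local with residue field $k$ and regular parameters $x_1,\dots,x_d$. Put $R=f_*KGL_\Q$, and denote its inverse images by $R_S$, $R_{S_1}$ and $R_{S_0}$. For an object $A$ of $SH$ over any of these three bases, consider the base change map
$$\beta_A\colon i^*\omega A\to\omega i^*A.$$
By proper base change in $SH$, the class $\alpha$ of Lemma~\ref{l:example} lies in $\pi_{-1}(\omega i^*A)(K)$ for each of $A=R_S,R_{S_1},R_{S_0}$.

Over $S$, the map $\beta_A$ is an equivalence for $A\in SH^{\rm eff}(S)(n)$, by Lemma~\ref{l:ff} for $S$ and for $k$. It is also an equivalence for $A$ in the image of $i_*$. Hence it is an equivalence whenever $j^*A$ is $n$-effective. This applies to $A=(f_*\TT^n_\Q)_S$. Indeed, effectivity can be checked at points~\cite[Proposition~B.3]{BH}. Over a point other than $z$ the morphism $f$ is finite, and by~\cite{EK} it can be replaced, rationally, by a finite \'etale one. Lemma~\ref{l:example}(2) now shows that $\alpha$ is in the image of $\beta_{R_S}$. By naturality it is in the image of $\beta_{R_{S_1}}$.

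Next, $i^*\pi_*\simeq i^*$ both in $SH$ and in $\cC$. For $\cC$ it suffices, by (P2), to see that $\pi_*M(Y)=\LA\pi_*\LN h(Y)$ is negligible when $Y_z=\emptyset$. This holds because $h(Y)$ vanishes on local schemes whose closed point lies over $z$, and a finite scheme over a henselian local scheme is a sum of henselian local schemes. So $\beta_{R_{S_1}}$ is identified with $\beta_{\pi_*\pi^*R_{S_0}}$.

The scheme $S_0$ is normal and excellent. Hence $\mathbf 1\to\pi_*\mathbf 1$ has a retraction in the category of Beilinson motives, by $qfh$-descent~\cite[\S\S3.3, 14.3]{CD}. Since $R$ is a Beilinson motive, the projection formula gives a retraction of $R_{S_0}\to\pi_*\pi^*R_{S_0}$. It follows that $\alpha$ is in the image of $\beta_{R_{S_0}}$.

On the other hand, $\omega R_{S_0}$ is the presheaf $T\mapsto K(\cX\times_{\A^d_\Lambda}T)_\Q$. It is connective by Lemma~\ref{l:example}(1). By (P1) we have $i^*\omega R_{S_0}=\LM N$ for a connective presheaf $N$ on $Sm/k$. The spectrum $\LN N(\Delta^q_K)$ is $(-q)$-connective, so $\LM N(K)=|\LN N(\Delta^\bullet_K)|$ is connective. Thus $\alpha=0$, contrary to Lemma~\ref{l:example}(2).
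\end{proof}

\appendix
\section{Some facts on imperfect fields}\label{s:app}

Here we complete the proof of Theorem~\ref{t:field}(1). The statement is due to Druzhinin~\cite{Dr}, and we make no claim to it. The construction in Lemma~\ref{l:surj} is of the kind used for \'etale excision in~\cite{GP2,DP}.

Let $k$ be an infinite field and let $H$ be an $\A^1$-invariant additive presheaf of abelian groups on $\Corr_k$. Its Nisnevich sheafification is again $\A^1$-invariant. This part of~\cite[Theorem~1.1]{GP2}, completed by~\cite{DP} in characteristic $2$, does not require $k$ to be perfect. So we assume that $H$ is a sheaf, and we write $H^i(-)$ for Nisnevich cohomology with coefficients in $H$. We have to show that $H^i(\A^1_U)=0$ for $i>0$ and every essentially smooth local $k$-scheme $U$.

\begin{lemma}\label{l:surj}
Let $T$ be essentially smooth henselian local, and let $Z\subset\A^1_T$ be the zero locus of a monic polynomial. Then $H(\A^1_T-Z)\to H^1_Z(\A^1_T)$ is surjective.
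\end{lemma}

\begin{proof}
We may assume that $Z$ is local. Let $U$ be the henselization of $\A^1_T$ at the closed point of $Z$, so that $H^1_Z(\A^1_T)$ is the cokernel of $H(U)\to H(U-Z)$. An element of $H(U-Z)$ comes from some $b\in H(C-Z)$, where $\pi\colon C\to\A^1_T$ is an affine \'etale neighbourhood of $Z$ with $\pi^{-1}(Z)=Z$.

Embed $C$ as an open subscheme in a finite $\PP^1_T$-scheme $C_1$. The finite modules $H^1(C_1,\cO(NZ))$ form a chain of surjections, which stabilizes. So for large $N$ the bundle $\cO(NZ)$ has a section invertible along $Z$. This gives a map $C_1\to\PP^1_T$ under which the preimage of $0$ is the set $Z$. Its Stein factorization $\overline C$ is finite over $\PP^1_T$ and agrees with $C_1$ near $Z$. Every curve in the closed fibre of $\overline C$ meets $Z$. Shrinking $C$, we may assume that $C=\{\theta\neq0\}\subset\overline C$ for a section $\theta$ of an ample bundle $\mathcal L$. Then $C_\infty=\{\theta=0\}$ is finite over $T$. Fix a generator $\epsilon$ of $\mathcal L|_{C_\infty}$.

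Let $t$ be the coordinate on $\A^1_T$ and let $\delta\subset C\times_TU$ be the graph of $U\to C$. For large $N$ there are sections $f_0$ of $\mathcal L^N$ on $\overline C\times_T\A^1_T$ and $f_1$ of $\mathcal L^N$ on $\overline C\times_TU$ with the following properties. Both equal $\epsilon^N$ over $C_\infty$ and $(\pi-t)\theta^N$ over $Z\subset C$. In addition, $f_1$ equals $(\pi-t)\theta^N$ to first order along $\delta$.

The function $((1-\lambda)f_0+\lambda f_1)/\theta^N$ and the form $d\pi$ define a framed correspondence from $(U-Z)\times\A^1$ to $C-Z$. At $\lambda=0$ it is the restriction of a correspondence defined on $\A^1_T-Z$. At $\lambda=1$ it is the sum of the canonical map and the restriction of a correspondence from $U$ to $C-Z$. Applying it to $b$, we see that $b|_{U-Z}$ comes from $H(\A^1_T-Z)\oplus H(U)$.
\end{proof}

\begin{lemma}\label{l:finite}
Suppose that $H^i(U)=0$ for $i>0$ and all essentially smooth local $U$ of dimension at most $e$. Let $T$ be affine essentially smooth of dimension at most $e$, and let $Z\subset\A^1_T$ be closed and finite over $T$. Then the image of $H^i_Z(\A^1_T)\to H^i(\A^1_T)$ is contained in the image of $H^i(T)$.
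\end{lemma}

\begin{proof}
For $T'$ affine \'etale over $T$, consider the map of complexes
$$\colim_{Z'}\,[H(\A^1_{T'})\to H(\A^1_{T'}-Z')]\longrightarrow\colim_{Z'}R\Gamma_{Z'}(\A^1_{T'},H),$$
where $Z'$ runs over the closed subsets finite over $T'$. We claim that it is an equivalence on stalks, so let $T'$ be henselian local. In degrees $0$ and $1$ the claim follows from the sheaf property and Lemma~\ref{l:surj}. In degree $i\geq2$ the right side is a sum of groups $H^{i-1}(U_\xi)$. Here $U$ is the henselization of $\A^1_{T'}$ at a closed point of the closed fibre, and $U_\xi$ is its local scheme at the generic point of that fibre. These groups vanish, since $\dim U_\xi\leq e$.

The map from the left side to $R\Gamma(\A^1_{T'},H)$ factors through $H(\A^1_{T'})=H(T')$. The lemma follows by sheafifying in $T'$ and taking sections over $T$.
\end{proof}

We first show by induction on $\dim U$ that $H^i(U)=0$ for $i>0$ and $U$ local. We may assume that $U$ is a local scheme of a smooth variety. A class vanishes at the generic point, so it has support in a proper closed subset $Z$. By Gabber's lemma and excision it comes from $H^i_Z(\A^1_T)$, where $T$ is local of dimension $\dim U-1$ and $Z$ is finite over $T$. By Lemma~\ref{l:finite} it comes from $H^i(T)=0$.

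So Lemma~\ref{l:finite} holds for all $e$. For a field $K$ it gives $H^i(\A^1_K)=0$, since every class has finite support. Hence a class in $H^i(U\times\A^1)$ has support in $Z\times\A^1$ for a proper closed subset $Z\subset U$. Apply Gabber's lemma to $Z\subset U$ as before, and Lemma~\ref{l:finite} to $T\times\A^1$. They show that the class comes from $H^i(T\times\A^1)$, which vanishes by induction on $\dim U$. This proves Theorem~\ref{t:field}(1).

\end{document}
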